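\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}_2}
\newcommand{\g}{\mathrm{g}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\crs}{\mathrm{cr}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{$\mathbb{Z}_2$-genus of graphs and tournament forms on the cycle space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$\ZZ$-genus} $\g_0(G)$ is the least genus of an orientable surface on which the graph $G$ can be drawn so that any two nonadjacent edges have an even number of crossings.
In 2019, Fulek and Kyn\v{c}l bounded the $\ZZ$-genus of $K_{m,n}$ from below, and showed that the $\ZZ$-genus is additive over $2$-amalgamations up to an error depending on the number of components left by the $2$-cut.

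We give short proofs of both theorems, in stronger forms. The $\ZZ$-genus of $K_{m,n}$ equals its genus. If $G$ is a $2$-amalgamation of $G_1$ and $G_2$, then $|\g_0(G)-\g_0(G_1)-\g_0(G_2)|\le 1$, which answers a question of Schaefer and \v{S}tefankovi\v{c}. The Euler $\ZZ$-genus is treated at the same time. Both proofs are dimension counts for a bilinear form on the cycle space, given by one tournament at each vertex.
\end{abstract}

\section{Introduction}

Two edges of a graph are \emph{independent} if they have no common vertex, and a drawing is \emph{independently even} if any two independent edges have an even number of crossings in it. The \emph{$\ZZ$-genus} $\g_0(G)$ is the least genus of an orientable surface carrying an independently even drawing of $G$. The \emph{Euler $\ZZ$-genus} $\eg_0(G)$ is the least Euler genus of any such surface, orientable or not. Asking for embeddings instead gives the genus $\g(G)\ge\g_0(G)$ and the Euler genus $\eg(G)\ge\eg_0(G)$.

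By the strong Hanani--Tutte theorem~\cite{Ha34,Tu70}, a graph with an independently even drawing in the plane is planar. The analogous statement holds on the projective plane~\cite{PSS09} and on the torus~\cite{FPS20}, but fails on the orientable surface of genus~$4$~\cite{FKcounter}. It is therefore natural to ask which properties of the genus are shared by the $\ZZ$-genus. Fulek and Kyn\v{c}l~\cite{FK19} proved two theorems of this kind, and our aim is to prove both of them more simply.

The first concerns complete bipartite graphs. Ringel~\cite{Ri65a,Ri65b} showed that for $m,n\ge2$ we have $\g(K_{m,n})=\lceil (m-2)(n-2)/4\rceil$ and $\eg(K_{m,n})=\lceil (m-2)(n-2)/2\rceil$. The lower bounds come from Euler's formula, which does not apply to drawings with crossings. After settling the case $m=3$ in~\cite{FKminors}, Fulek and Kyn\v{c}l~\cite[Theorem 1]{FK19} proved that for $n\ge m\ge 3$,
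\[
2\g_0(K_{m,n})\ge\eg_0(K_{m,n})\ge \frac{(m-2)(n-2)}{2}-(m-3),
\]
and they asked for the exact values. Dzhenzher and Skopenkov~\cite{DS22} gave a restructured exposition of the argument for $K_{n,n}$, and extended it to higher dimensions. We remove the error term by showing that the usual consequences of Euler's formula remain true.

\begin{theorem}\label{thm:euler}
Let $G=(V,E)$ be a connected graph with minimum degree at least $2$. Then $\eg_0(G)\ge |E|/3-|V|+2$, and if $G$ is bipartite, then $\eg_0(G)\ge |E|/2-|V|+2$. In particular, for $m,n\ge 2$,
\[
2\g_0(K_{m,n})\ge\eg_0(K_{m,n})\ge\frac{(m-2)(n-2)}{2}.
\]
\end{theorem}

Together with Ringel's formulas, this gives $\g_0(K_{m,n})=\g(K_{m,n})$ and $\eg_0(K_{m,n})=\eg(K_{m,n})$.

The second theorem concerns \emph{$2$-amalgamations}, that is, unions $G=G_1\cup G_2$ of two graphs with exactly two common vertices $u$ and $v$. Stahl~\cite{St80} and Decker, Glover and Huneke~\cite{DGH81,DGH85} proved that $|\g(G)-\g(G_1)-\g(G_2)|\le1$, and Miller~\cite{Mi87} proved that $0\le\eg(G)-\eg(G_1)-\eg(G_2)\le 2$. Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} showed that $\g_0$ and $\eg_0$ are additive over blocks, and asked whether the first of these estimates holds for $\g_0$. Fulek and Kyn\v{c}l~\cite[Theorem 2]{FK19} obtained the inequalities below with the terms $-(k+1)$ and $-(2k-1)$ in place of $-1$ and $0$ in the lower bounds. Here $k\ge1$ is the number of components of $G-u-v$, increased by one if $uv$ is an edge.

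\begin{theorem}\label{thm:amalg}
If $G$ is a $2$-amalgamation of $G_1$ and $G_2$, then
\begin{enumerate}
\item[{\rm a)}] $\g_0(G_1)+\g_0(G_2)-1\le \g_0(G)\le \g_0(G_1)+\g_0(G_2)+1$,
\item[{\rm b)}] $\eg_0(G_1)+\eg_0(G_2)\le \eg_0(G)\le \eg_0(G_1)+\eg_0(G_2)+2$.
\end{enumerate}
\end{theorem}

We keep the general plan of~\cite{FK19}: express the $\ZZ$-genus as a minimum rank, use tournament matrices for $K_{m,n}$, and for amalgamations alter the entries belonging to pairs of edges at $u$ or at $v$. The simplification comes from working with subspaces rather than with the matrix of a particular spanning tree. For Theorem~\ref{thm:euler}, a count of isotropic subspaces replaces the analysis of copies of $K_{3,3}$ and the elimination in a block matrix. For Theorem~\ref{thm:amalg}, one orthogonal complement replaces the depth-first search tree and the block reductions, and the components of $G-u-v$ play no role. No lemma of~\cite{FK19} is assumed.

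\paragraph*{Organization.}
Section~\ref{sec:surfaces} fixes the terminology and lists the classical facts we use. Section~\ref{sec:tools} translates drawings into bilinear forms, and Section~\ref{sec:algebra} contains three lemmata of linear algebra. Theorems~\ref{thm:euler} and~\ref{thm:amalg} are proved in Sections~\ref{sec:knm} and~\ref{sec:amalg}. Section~\ref{sec:conclusion} has some closing remarks.

\section{Graphs on surfaces}\label{sec:surfaces}

Graphs are finite and simple, and surfaces are closed and connected; see~\cite{MT01} for background. The Euler genus of a surface $S$ is $\eg(S)=2-\chi(S)$, which is twice the genus if $S$ is orientable. In a \emph{drawing}, edges are simple piecewise linear curves that avoid all vertices except their endpoints and otherwise meet only in finitely many proper crossings of two edges. We write $\crs(e,f)$ for the number of crossings of $e$ and $f$, taken modulo~$2$.

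All vector spaces are finite-dimensional over $\ZZ$. For a bilinear form $b$ and subspaces $X,Y$, let $\rank_b(X,Y)$ be the rank of the restriction of $b$ to $X\times Y$, and let $\rank_b(X)=\rank_b(X,X)$. The \emph{radical} of a symmetric form is the subspace of vectors orthogonal to every vector. A symmetric form $b$ is \emph{alternate} if $b(x,x)=0$ for all $x$. We use two classical facts.

\begin{enumerate}
\item[(F1)] The space $H_1(S;\ZZ)$ has dimension $\eg(S)$. Counting crossings of closed curves modulo $2$ defines a nondegenerate symmetric form $\Omega_S$ on it, which is alternate if and only if $S$ is orientable; see~\cite{Hau14}.
\item[(F2)] A nondegenerate symmetric form over $\ZZ$ is determined up to isometry by its dimension and by whether it is alternate. In the alternate case the dimension is even~\cite{Al38}.
\end{enumerate}
Hence every nondegenerate symmetric form is isometric to $\Omega_S$ for some surface $S$.

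\section{Topological and algebraic tools}\label{sec:tools}

\subsection{The crossing form of a drawing}

Let $G=(V,E)$ be a graph. We identify sets of edges with vectors in $\ZZ^E$, and $E\times E$ matrices with bilinear forms on $\ZZ^E$. For $x\in V$, let $E_x$ be the set of edges at $x$ and let $\delta_x(z)=\sum_{e\in E_x}z_e$. The \emph{cycle space} $Z$ is the common kernel of the functionals $\delta_x$.

We call a bilinear form $t$ on $\ZZ^E$ a \emph{tournament form} of $G$ if
\begin{align*}
t(e,f)&=0 &&\text{for independent edges $e,f$, and}\\
t(e,f)+t(f,e)&=1 &&\text{for distinct adjacent edges $e,f$.}
\end{align*}
The diagonal entries are arbitrary. Since $t(z,z')+t(z',z)=\sum_x\delta_x(z)\delta_x(z')$, the form $t$ is symmetric on $Z$.

A drawing of $G$ on $S$ assigns a class $[z]\in H_1(S;\ZZ)$ to each $z\in Z$. The next lemma records the familiar effect of pushing the drawing off itself. A signed version for plane drawings is used in~\cite{OAI26}, following the algebraic approach of Tutte~\cite{Tu70}.

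\begin{lemma}\label{lem:crossing}
For every drawing of $G$ on $S$ there is a bilinear form $c$ on $\ZZ^E$ such that
\begin{enumerate}
\item[{\rm 1)}] $c(e,f)=\crs(e,f)$ for independent edges $e,f$,
\item[{\rm 2)}] $c(e,f)+c(f,e)=1$ for distinct adjacent edges $e,f$, and
\item[{\rm 3)}] $c(z,z')=\Omega_S([z],[z'])$ for $z,z'\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We draw a second copy of $G$. Outside small discs around the vertices, the copy $f'$ of an edge $f$ runs closely alongside $f$. View the disc around $x$ as a rectangle in which the edges are straight segments from $x$ to the top side, each copy leaving the rectangle next to its original. Place $x'$ to the right of $x$ at the same height, and join it to the copies of the edges by straight segments. Let $c(e,f)$ be the parity of the number of crossings of $e$ with $f'$. Then 3) is the definition of $\Omega_S$.

Let $e\ne f$. Outside the discs, each crossing of $e$ with $f$ contributes once to $c(e,f)$ and once to $c(f,e)$. This gives 1). In the disc around a common vertex, $e$ crosses $f'$ if and only if $f$ leaves the rectangle to the left of $e$. This holds for exactly one of the ordered pairs $(e,f)$ and $(f,e)$, which gives 2).
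\end{proof}

\subsection{The $\ZZ$-genus as a minimum rank}

The following is a variant of the rank criterion of Fulek and Kyn\v{c}l~\cite{FK19}. That criterion builds on~\cite{SS13} and parallels a theorem of Mohar~\cite{Mo89} on embeddings; homological versions appear in~\cite{Bi20,SS23}. In our variant there is no minimization over plane drawings. The redrawing step in the proof goes back to van Kampen~\cite{vK33}.

\begin{proposition}\label{prop:rank}
The minimum of $\rank_t(Z)$ over all tournament forms $t$ of $G$ is $\eg_0(G)$. The minimum over those that are alternate on $Z$ is $2\g_0(G)$.
\end{proposition}

\begin{proof}
For an independently even drawing on $S$, the form $c$ from Lemma~\ref{lem:crossing} is a tournament form. By (F1), $\rank_c(Z)\le\eg(S)$, and $c$ is alternate on $Z$ if $S$ is orientable.

Conversely, let $t$ be a tournament form. Apply (F1) and (F2) to $Z$ modulo the radical of $t|_Z$. We get a surface $S$ with $\eg(S)=\rank_t(Z)$, orientable if $t$ is alternate on $Z$, and a linear map $h\colon Z\to H_1(S;\ZZ)$ with $t(z,z')=\Omega_S(hz,hz')$. Draw a maximal forest of $G$ on $S$, and route every other edge so that its fundamental cycle $z$ has class $hz$. Self-crossings of an edge can be removed by reconnecting the strands locally, which does not affect these classes. Let $c$ be the form given by Lemma~\ref{lem:crossing} for this drawing. Then $s=t+c$ is symmetric and vanishes on $Z\times Z$.

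The dual of $\ZZ^E$ has a basis consisting of some of the $\delta_x$ and of the coordinates of the edges outside the forest. Expand $s$ in this basis. The coefficient of a product of two such coordinates is the value of $s$ on two fundamental cycles, so it is zero. By symmetry, there are linear functionals $\lambda_x$ and scalars $\varepsilon_x$ such that
\[
s=\sum_{x\in V}\bigl(\delta_x\otimes\lambda_x+\lambda_x\otimes\delta_x+\varepsilon_x\,\delta_x\otimes\delta_x\bigr).
\]
Thus for independent edges $e,f$ we have
\[
\crs(e,f)=s(e,f)=\sum_{x\in e}\lambda_x(f)+\sum_{x\in f}\lambda_x(e).
\]
For each edge $f$ and vertex $x\notin f$ with $\lambda_x(f)=1$, pull a thin finger of $f$ over $x$. Such a move changes $\crs(e,f)$ precisely for the edges $e$ at $x$. The resulting drawing on $S$ is therefore independently even.
\end{proof}

\section{Ranks of partial matrices}\label{sec:algebra}

\subsection{Tournament matrices}

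Let $T$ be a \emph{tournament matrix} indexed by a set $I$, that is, $T(e,f)+T(f,e)=1$ for distinct $e,f\in I$. Let $L(T)\subseteq(\ZZ^2)^I$ be the space of all vectors
\[
\bigl(z_e,\ T(z,e)+\alpha\bigr)_{e\in I},\qquad\text{where } z\in\ZZ^I,\quad \sum_{e\in I}z_e=0,\quad \alpha\in\ZZ.
\]
For nonempty $I$ it has dimension $|I|$. The next lemma takes the place of de Caen's bound~\cite{dC91} on the rank of a tournament matrix, and it rests on the same identity for $T+T^\top$. Isotropic subspaces of a sum of planes over $\ZZ$ also underlie Bouchet's isotropic systems~\cite{Bo87}.

\begin{lemma}\label{lem:half}
Let $|I|\ge2$ and let $P=\bigoplus_{e\in I}P_e$, where each $P_e$ is a subspace of $\ZZ^2$. Then $\dim(L(T)\cap P)\le\frac12\dim P$.
\end{lemma}

\begin{proof}
Write the vectors of $(\ZZ^2)^I$ as pairs $(z,p)$ with $z,p\in\ZZ^I$, and consider the symmetric form
\[
\omega\bigl((z,p),(z',p')\bigr)=\sum_{e\in I}\bigl(z_ez'_e+p_ez'_e+z_ep'_e\bigr).
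\]
On two vectors of $L(T)$ its value is
\[
\sum_e z_ez'_e+T(z,z')+T(z',z)=\Bigl(\sum_e z_e\Bigr)\Bigl(\sum_e z'_e\Bigr)=0.
\]

The only subspace of a single plane $\ZZ^2$ on which $\omega$ is degenerate is the line spanned by $(0,1)$. Let $P'$ be the sum of those $P_e$ that equal this line, and let $P''$ be the sum of the others. Then $P'$ is orthogonal to $P$, and $\omega$ is nondegenerate on $P''$. So the projection of $L(T)\cap P$ to $P''$ is orthogonal to itself, and it has dimension at most $\frac12\dim P''$.

A vector in the kernel $L(T)\cap P'$ of this projection has $z=0$, so all its entries equal $(0,\alpha)$. Hence either the kernel is zero, or it has dimension $1$ and $\dim P'=|I|\ge2$. In both cases its dimension is at most $\frac12\dim P'$.
\end{proof}

\subsection{Symmetric matrices}

The following two lemmata replace the minimum rank formulas for symmetric block matrices in~\cite{FK19}, which in turn extend work of Cohen et al.~\cite{CJRW89}. The first is a standard identity.

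\begin{lemma}\label{lem:perp}
Let $b$ be a symmetric form on $X$, and let $W^\perp$ be the orthogonal complement of a subspace $W\subseteq X$. Then
\[
\rank_b(X)=\rank_b(W^\perp)+2\rank_b(W,X)-\rank_b(W).
\]
\end{lemma}

\begin{proof}
Factoring out the radical of $b$ changes none of the four ranks, so assume that $b$ is nondegenerate. Then $\rank_b(W,X)=\dim W$, and the restrictions of $b$ to $W$ and to $W^\perp$ have the same radical $W\cap W^\perp$. Therefore
\[
\rank_b(W^\perp)-\rank_b(W)=\dim W^\perp-\dim W=\dim X-2\dim W.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:complete}
Let $b$ be a symmetric form on $U$, let $A,B\subseteq U$ be subspaces such that $A\cap B$ lies in the radical of $b$, and let $r=\rank_b(A,B)$. There are symmetric forms $p,q$ on $U$ such that $p(B,U)=q(A,U)=0$ and $b+p+q$ has rank at most $r$. If $b$ is alternate, the same holds with alternate $p,q$ and with rank at most $r+1$.
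\end{lemma}

\begin{proof}
Write $U=(A\cap B)\oplus A'\oplus B'\oplus C$, where $A'$ and $B'$ are complements of $A\cap B$ in $A$ and in $B$. Let $Y$ be a space of dimension $r$ with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$. For the second claim, take instead a nondegenerate alternate form of dimension $r$ or $r+1$, whichever is even. The matrix of $b$ on $A'\times B'$ has rank $r\le\dim Y$, so it factors through $Y$: there are linear maps $\varphi\colon A'\to Y$ and $\psi\colon B'\to Y$ with $b(x,y)=\langle\varphi x,\psi y\rangle$ for $x\in A'$ and $y\in B'$.

Extend $\varphi$ and $\psi$ to a single linear map $\Phi\colon U\to Y$ that is zero on $(A\cap B)\oplus C$. The form $b'(x,y)=\langle\Phi x,\Phi y\rangle$ has rank at most $\dim Y$. The sum $b+b'$ has $A\cap B$ in its radical, and on $A'\oplus B'\oplus C$ its matrix is
\[
\begin{pmatrix} M_{11}&0&M_{13}\\ 0&M_{22}&M_{23}\\ M_{31}&M_{32}&M_{33}\end{pmatrix}
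=\begin{pmatrix} M_{11}&0&M_{13}\\ 0&0&0\\ M_{31}&0&M_{33}\end{pmatrix}
+\begin{pmatrix} 0&0&0\\ 0&M_{22}&M_{23}\\ 0&M_{32}&0\end{pmatrix}.
\]
Let $p$ and $q$ be the two summands, with $A\cap B$ in their radicals. Then $b+p+q=b'$, and $p,q$ are alternate whenever $b$ and $b'$ are.
\end{proof}

\section{The $\ZZ$-genus and the Euler $\ZZ$-genus of $K_{m,n}$}\label{sec:knm}

We construct a vector space $F$ whose dimension takes over the role of the number of faces, and we bound this dimension one vertex at a time.

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
By Proposition~\ref{prop:rank}, there is a tournament form $t$ with $\rank_t(Z)=\eg_0(G)$. Assign each diagonal entry $t(e,e)$ to one endpoint of $e$. This writes $t=\sum_x t_x$, where $t_x$ is a tournament matrix on $E_x$ extended by zeros. Let $L_x=L(t_x)\subseteq(\ZZ^2)^{E_x}$, so that $\dim L_x=\deg x$, and let
\[
F=\{w\in(\ZZ^2)^E : w|_{E_x}\in L_x\text{ for every }x\in V\}.
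\]
A vector of $F$ amounts to a vector $z\in Z$ together with scalars $(\alpha_x)_{x\in V}$ such that $t_x(z,e)+\alpha_x=t_y(z,e)+\alpha_y$, that is, $t(z,e)=\alpha_x+\alpha_y$, for every edge $e=xy$. Given $z$, such scalars exist if and only if $t(z,\cdot)$ vanishes on $Z$. Since $G$ is connected, there are then exactly two choices. Hence $\dim F=\dim Z-\rank_t(Z)+1$, and we obtain an analogue of Euler's formula:
\begin{equation}\label{eq:euler}
\eg_0(G)=|E|-|V|+2-\dim F.
\end{equation}

Number the vertices $1,\dots,|V|$. Let $F^i$ consist of the vectors of $F$ that vanish on all edges with an endpoint greater than $i$. Let $L_x^i$ consist of the vectors of $L_x$ that vanish on all edges $xj$ with $j>i$. Put $a=\sum_x\dim L_x^x$. For an edge $xi$ with $x<i$, let $P_{xi}\subseteq\ZZ^2$ be the space of values that the vectors of $L_x^i$ take on this edge. Then $\dim P_{xi}=\dim L_x^i-\dim L_x^{i-1}$. Since $L_x^i=L_x^{i-1}$ when $xi$ is not an edge, these differences telescope for each $x$, and
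\begin{equation}\label{eq:sum}
\sum_{e\in E}\dim P_e=\sum_x\bigl(\deg x-\dim L_x^x\bigr)=2|E|-a.
\end{equation}

Now restrict the vectors of $F^i$ to $E_i$. The kernel of this map is $F^{i-1}$, and its image lies in $L_i^i$. Moreover, a vector in the image has its value in $P_{xi}$ on each edge $xi$ with $x<i$, and is zero on the other edges at $i$. So Lemma~\ref{lem:half} gives the second of the two bounds
\[
\dim F^i-\dim F^{i-1}\le\dim L_i^i,\qquad
\dim F^i-\dim F^{i-1}\le\frac12\sum_{x<i,\ xi\in E}\dim P_{xi}.
\]
Summing over $i$ and using~\eqref{eq:sum}, we get
\[
\dim F\le a\qquad\text{and}\qquad 2\dim F\le 2|E|-a.
\]
Adding these gives $3\dim F\le 2|E|$. If $G$ is bipartite, number one class entirely after the other. Each vertex $x$ of the later class has $L_x^x=L_x$, so $a\ge|E|$ and $2\dim F\le|E|$. Both bounds of the theorem now follow from~\eqref{eq:euler}. For $K_{m,n}$, the second one equals $mn/2-m-n+2=(m-2)(n-2)/2$.
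\end{proof}

\section{Amalgamations}\label{sec:amalg}

\begin{proof}[Proof of Theorem~\ref{thm:amalg}]
Let $u,v$ be the common vertices of $G_1$ and $G_2$. The upper bounds come from the usual construction. Take independently even drawings of $G_1$ and $G_2$ on surfaces $S_1$ and $S_2$. Connect the surfaces by one tube attached next to the two copies of $u$, and by another attached next to the two copies of $v$. The new surface has Euler genus $\eg(S_1)+\eg(S_2)+2$, and it can be made orientable if $S_1$ and $S_2$ are. Join the copies of $u$ and the copies of $v$ by crossing-free arcs through the tubes, contract the arcs, and delete a duplicate of $uv$ if there is one. The result is an independently even drawing of $G$.

For the lower bounds, use Proposition~\ref{prop:rank} to choose a tournament form $t$ of $G$. In part b) we take $\rank_t(Z)=\eg_0(G)$, and in part a) we take $t$ alternate on $Z$ with $\rank_t(Z)=2\g_0(G)$. For $i=1,2$, let $Z_i$ and $W_i$ be the cycle spaces of $G_i$ and of $G_i-u-v$, and define
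\begin{align*}
U_i&=\{z\in Z_i: t(z,W_i)=0\},\\
A_i&=\{z\in U_i: z\text{ has no edge at }v\},&
B_i&=\{z\in U_i: z\text{ has no edge at }u\},\\
\kappa_i&=2\rank_t(W_i,Z_i)-\rank_t(W_i),&
r_i&=\rank_t(A_i,B_i).
\end{align*}
We have $Z_1\cap Z_2=0$, because $G_1$ and $G_2$ share at most one edge. Since $t$ vanishes on independent pairs of edges,
\[
t(W_1,Z_2)=t(W_2,Z_1)=t(A_1,B_2)=t(A_2,B_1)=0.
\]
Apply Lemma~\ref{lem:perp} to $X=Z_1\oplus Z_2$ and $W=W_1\oplus W_2$. By the last display, $W^\perp=U_1\oplus U_2$, and the matrices of $t$ on $W\times X$, on $W\times W$ and on $(A_1\oplus A_2)\times(B_1\oplus B_2)$ are block diagonal. Therefore
\begin{equation}\label{eq:lower}
\rank_t(Z)\ge\rank_t(X)=\kappa_1+\kappa_2+\rank_t(U_1\oplus U_2)\ge(\kappa_1+r_1)+(\kappa_2+r_2).
\end{equation}

It remains to bound the (Euler) $\ZZ$-genus of $G_i$ in terms of $\kappa_i+r_i$. The space $A_i\cap B_i$ is contained in $W_i$, so it is orthogonal to $U_i$. Thus Lemma~\ref{lem:complete} applies to $t$ on $U_i$, and it gives forms $p$ and $q$, alternate in part a). As $p(B_i,U_i)=0$, the value $p(z,z')$ depends only on the edges of $z$ and $z'$ at $u$. A symmetric or alternate form on a subspace extends to a form of the same kind on the whole space. Hence $p$ is the restriction to $U_i$ of a symmetric matrix, alternate in part a), that is supported on pairs of edges of $G_i$ at $u$. The same holds for $q$ and $v$.

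Adding these two matrices to the restriction of $t$ to $E(G_i)$ gives a tournament form $t_i$ of $G_i$, which in part a) is alternate on $Z_i$. The added matrices vanish on $W_i\times Z_i$, so $t_i$ defines the same $U_i$ and $\kappa_i$ as $t$. By Lemma~\ref{lem:perp},
\[
\rank_{t_i}(Z_i)=\kappa_i+\rank_{t+p+q}(U_i).
\]
Lemma~\ref{lem:complete} and Proposition~\ref{prop:rank} now give $\eg_0(G_i)\le\kappa_i+r_i$ in part b), and $2\g_0(G_i)\le\kappa_i+r_i+1$ in part a). Substituting into~\eqref{eq:lower}, we conclude that
\[
\eg_0(G_1)+\eg_0(G_2)\le\eg_0(G)\qquad\text{and}\qquad 2\g_0(G_1)+2\g_0(G_2)\le2\g_0(G)+2.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both bounds in Theorem~\ref{thm:amalg}~a) are attained. The graph $K_5$ is a $2$-amalgamation of two planar graphs, and two copies of $K_5$ sharing an edge embed on the torus~\cite{DGH85}.

Theorem~\ref{thm:euler} also gives Heawood's bound $\eg_0(K_n)\ge(n-3)(n-4)/6$ for $n\ge3$. The Map Color Theorem~\cite{Ri74} states that $\g(K_n)=\lceil(n-3)(n-4)/12\rceil$ and $\eg(K_n)=\lceil(n-3)(n-4)/6\rceil$, so $\g_0(K_n)=\g(K_n)$ and $\eg_0(K_n)=\eg(K_n)$.

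These results are consistent with the conjecture of Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} that $\eg_0(G)=\eg(G)$ for all graphs, but they do not decide it. We also leave open the question from~\cite{FK19} about amalgamations along three or more vertices.

\end{document}
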